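\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of linear infection spread\\ for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frog model, random walkers wake the sleeping particles they meet, and these become walkers in turn. Hoffman, Johnson, and Junge proved that on the rooted $d$-ary tree with Poisson density at least $5d^2$, the visited set contains a ball growing at linear speed and the root is visited at a linear rate. We give a short proof by comparison with a subcritical branching process. It needs only density $d+1$, which is optimal up to a constant factor.
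\end{abstract}

\section{Introduction}

The \emph{frog model} describes an infection carried by random walkers. Particles, called frogs, lie \emph{asleep} on the vertices of a rooted graph, and one frog is \emph{awake} at the root. Frogs that are awake perform independent simple random walks in discrete time, and a sleeping frog wakes as soon as its vertex is visited. This is the case of the reaction $A+B\to 2B$ in which the healthy particles stand still.

A basic problem for such models is to find the speed of the infection. On $\ZZ^d$, the visited set grows linearly and has an asymptotic shape. This is due to Alves, Machado, and Popov \cite{AMP} and, in continuous time, to Ram\'{\i}rez and Sidoravicius \cite{RS}. Kesten and Sidoravicius \cite{KS} treated the model in which healthy and infected particles move alike. On the $d$-ary tree the answer depends on the density of frogs. At low density, some vertices are never reached \cite{HJJ2}. At density of order $d^2$, Hoffman, Johnson, and Junge \cite{HJJ} showed that the visited set contains a linearly growing ball.

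We give a much shorter proof of their theorem, and the proof works at density of order $d$. It uses only Poisson thinning and elementary facts about random walk.

\subsection*{Notation}

Fix $d\geq 2$, and let $\TT_d$ be the infinite tree with root $\rt$ in which every vertex has $d$ children. We write $\dist$ for the graph distance, $|v|=\dist(\rt,v)$ for the \emph{level} of $v$, and $\TT_d(v)$ for the set consisting of $v$ and its descendants. The frog model with \emph{density} $\mu$ starts with one \emph{initial frog} awake at $\rt$ and independent $\Poi(\mu)$ numbers of frogs asleep at the other vertices.

Each frog is assigned its whole random walk path in advance and starts to follow it on waking. When we say that a frog \emph{hits} a vertex, we mean that the vertex lies on this path, whether or not the frog ever wakes. We reserve the word \emph{visit} for what happens when the model is run. Let $D_t$ be the largest $k$ such that all of level $k$ has been visited by time $t$. Let $V_t$ be the total number of visits that frogs make to the root at times $1,\ldots,t$.

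\subsection*{Results}

The frog model is called \emph{recurrent} if the root is visited infinitely often, and \emph{transient} otherwise. With one frog per site, it is recurrent on $\ZZ^d$ \cite{TW} and on $\TT_2$, but transient on $\TT_d$ for $d\geq5$ \cite{HJJ1}. With Poisson initial conditions on $\TT_d$, it passes from transience to recurrence at a critical density $\mu_c(d)$ \cite{HJJ2}, and $0.24d\leq\mu_c(d)\leq 2.28d$ for large $d$ \cite{JJ}. Michelen and Rosenberg \cite{MR} showed that both phases occur on every nonamenable tree of bounded degree.

Our main result is \cite[Theorem~1.1]{HJJ} with the hypothesis $\mu\geq5d^2$ weakened to $\mu\geq d+1$.

\begin{theorem}\label{thm:ball}
There are $c,\gamma>0$, depending only on $d$, such that the frog model on $\TT_d$ with any density $\mu\geq d+1$ satisfies
\[
\P[D_t\leq ct]\leq e^{-\gamma t}\qquad\text{for all } t\geq3.
\]
\end{theorem}

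No range of $t$ is specified in \cite{HJJ}, but $t=1,2$ must be excluded because $D_1=D_2=0$ always. We also recover \cite[Theorem~1.2]{HJJ}, with the same improvement in density and an exponential rate.

\begin{theorem}\label{thm:rec}
There are $c,C,\gamma>0$, depending only on $d$, such that the frog model on $\TT_d$ with any density $\mu\geq d+1$ satisfies
\[
\P[V_t<ct]\leq Ce^{-\gamma t}\qquad\text{for all } t\geq1.
\]
\end{theorem}

In particular, $\mu_c(d)\leq d+1$. The lower bound on $\mu_c(d)$ shows that the order of the density in both theorems is best possible.

The proof in \cite{HJJ} passes to a self-similar model with nonbacktracking paths and iterates an operator on the point process of returns to the root. It then requires a delicate analysis of a nonlinear recurrence, as well as an excursion decomposition to get back to simple random walk. We use none of these. (Accordingly, we do not reprove the Poisson lower bound for the self-similar model, \cite[Theorem~3.1]{HJJ}.)

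Instead, we fix a target vertex and search for a relay of frogs leading to it. To advance from a vertex to a given child, we use a frog that is already at hand if one is going that way. If not, we fetch the nearest suitable frog from the subtree of a sibling. Fetching it requires further advances of the same kind, but on average fewer than one. The search is therefore dominated by a subcritical branching process, and it produces a relay of linear length. A union bound shows that short relays are also fast.

Several ingredients come from earlier work. Describing visit times by chains of frogs goes back to \cite{AMP}. Reaching a vertex by frogs that come out of a sibling's subtree is central to \cite{HJJ1,HJJ2,HJJ,MR}, as is the observation that a frog heading down the tree supplies one such sibling for free. Working in two stages, where the frogs at a vertex first open up many of its children and these subtrees then serve the others, is the idea with which Johnson and Junge \cite{JJ} obtained the order of $\mu_c(d)$. All of these arguments on trees are bootstraps, and our contribution is to replace the bootstrap by a direct search.

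\subsection*{Questions}

Hoffman, Johnson, and Junge \cite{HJJ} asked whether there is a recurrent phase with sublinear growth, pointing to the range $d\ll\mu\ll d^2$. Theorem~\ref{thm:ball} rules out such a phase in that range. It leaves open a window of bounded ratio.

\begin{question}
Does $D_t$ grow linearly for every $\mu>\mu_c(d)$?
\end{question}

\section{Turning points and relays}\label{sec:prelim}

Adding frogs can only increase $D_t$ and $V_t$, so from now on we take $\mu=d+1$. It is also convenient to place an extra $\Poi(\mu)$ frogs at the root, awake at time $0$. We call the result the \emph{augmented model}, and we work with it everywhere except where Section~\ref{sec:main} says otherwise. The original model is the augmented one conditioned to have no extra frogs, an event of probability $e^{-(d+1)}$. Hence an upper bound on a probability in the augmented model holds in the original model after multiplication by $e^{d+1}$.

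\subsection{Turning points}

Away from the root, the level of a simple random walk increases with probability $d/(d+1)$ and decreases otherwise. Thus the level tends to infinity, and a walk from $u\in\TT_d(w)$ hits $w$ with probability $d^{-\dist(u,w)}$.

Say that a walk, or a frog following it, is \emph{bound for} $v$ if it eventually stays in $\TT_d(v)$. Almost surely, a walk is bound for exactly one vertex on each level. Let $q_w$ be the probability that a walk from $w$ is bound for a given child of $w$.

\begin{lemma}\label{lem:bound}
We have $q_w\geq1/(d+1)$ for all $w$. If $y$ is a child of $w$ and $u\in\TT_d(w)\setminus\TT_d(y)$, then a walk from $u$ is bound for $y$ with probability $d^{-\dist(u,w)}q_w$.
\end{lemma}

\begin{proof}
By symmetry, $q_\rt=1/d$. Suppose that $w$ has parent $w'$ and that $q_{w'}\geq1/(d+1)$. A walk from $w$ fails to be bound for $w$ exactly when it hits $w'$ and, started afresh from there, is not bound for $w$. Hence
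\[
1-dq_w=\frac{1-q_{w'}}{d}\leq\frac1{d+1},
\]
which gives $q_w\geq1/(d+1)$. The second claim follows from the strong Markov property, since a walk from $u$ can enter $\TT_d(y)$ only through $w$.
\end{proof}

A frog starting at $u$ \emph{turns} at the deepest vertex $w$ such that $u\in\TT_d(w)$ and the frog is bound for $w$. Let $\Pi_w$ be the collection of frogs, other than the initial one, that turn at $w$. The paths of the noninitial frogs form a Poisson process, and each path turns at exactly one vertex. Therefore \emph{the collections $\Pi_w$ are independent Poisson processes}, and they are independent of the initial frog.

\subsection{Relays}

A \emph{relay} to $v$ is a sequence of vertices $\rt=x_0,x_1,\ldots,x_m=v$ such that for each $i<m$, some frog starting at $x_i$ hits $x_{i+1}$. Its \emph{length} is $\sum_{i<m}\dist(x_i,x_{i+1})$. Let $L(v)$ be the least length of a relay to $v$, or $\infty$ if there is none. Thus $L(\rt)=0$, and
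\begin{equation}\label{eq:triangle}
L(y)\leq L(x)+\dist(x,y)\quad\text{whenever a frog starting at $x$ hits $y$.}
\end{equation}

The next proposition converts length into time. It is a union bound over relays, carried out in Appendix~\ref{sec:appendix}. Set $\rho=2\sqrt d/(d+1)<1$.

\begin{proposition}\label{prop:time}
There is $K>1$, depending only on $d$, such that for all integers $n,t\geq1$,
\[
\P\bigl[\text{some $v$ with $L(v)\leq n$ has not been visited by time $t$}\bigr]\leq K^n\rho^{t/2}.
\]
\end{proposition}

\section{Existence of short relays}\label{sec:short}

This section shows that $L(v)$ is at most of order $|v|$, with an exponential tail.

\begin{theorem}\label{thm:short}
There are $\theta>1$ and $r\in(0,1)$, depending only on $d$, such that for every vertex $v$ and integer $n\geq0$,
\[
\P[L(v)>4n]\leq\theta^{|v|}r^n.
\]
\end{theorem}

We first describe a rule that splits the problem of reaching $v$ into at most two problems of the same form. Lemma~\ref{lem:length} shows that repeated splitting yields a short relay if it stops quickly. Lemma~\ref{lem:drift} shows that each split tends to reduce the work remaining.

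\subsection{Splitting a task}

A \emph{task} is a triple $(f,w,v)$, where $v\in\TT_d(w)$ and $f$ is a frog that hits $w$ and is bound for $w$. It stands for the problem of reaching $v$ once $f$ has brought us to $w$. Its \emph{base} is $w$ and its \emph{size} is $\dist(w,v)$.

To \emph{split} a task of positive size, let $y$ be the child of $w$ with $v\in\TT_d(y)$. Let $A$ be the set of children $a$ of $w$ such that either $f$ or some frog of $\Pi_w$ starting at $w$ is bound for $a$. For each $a\in A$, choose such a frog $f_a$. The set $A$ is nonempty, because $f$ is bound for some child of $w$. There are two cases (see Figure~\ref{fig:split}).
\begin{enumerate}
\item[(i)] If $y\in A$, replace the task by $(f_y,y,v)$ and set $\xi=0$.
\item[(ii)] If $y\notin A$, consider the frogs that start in $\bigcup_{a\in A}\TT_d(a)$ and are bound for $y$. Choose one, $g$, whose starting vertex $u$ is as close as possible to $w$, and let $a\in A$ be the vertex with $u\in\TT_d(a)$. Replace the task by the two tasks $(f_a,a,u)$ and $(g,y,v)$, and set $\xi=\dist(a,u)$.
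\end{enumerate}
All ties are broken by a fixed measurable rule. The proof of Lemma~\ref{lem:drift} shows that $g$ exists almost surely. The new triples are tasks, since a frog that is outside a subtree at some time and later stays inside it must hit its top vertex. We record three immediate properties of a split.
\begin{enumerate}
\item[(a)] It is determined by $w$, $v$, the path of $f$, and $\Pi_w$, since the frogs considered in (ii) all turn at $w$.
\item[(b)] The new tasks are based at distinct children of $w$.
\item[(c)] The total size of the new tasks is the old size plus $\xi-1$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,vert/.style={circle,fill,inner sep=1.5pt}]
\node[vert,label=above right:$w$] (w) at (0,0) {};
\node[vert,label=left:$a$] (a) at (-2,-0.9) {};
\node[vert,label=right:$y$] (y) at (2,-0.9) {};
\node[vert,label=left:$u$] (u) at (-2,-2.4) {};
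\node[vert,label=right:$v$] (v) at (2,-2.7) {};
\draw[gray] (a) -- (-3.2,-3.1) (a) -- (-0.8,-3.1);
\draw[gray] (y) -- (0.8,-3.1) (y) -- (3.2,-3.1);
\draw[gray] (w) -- (y);
\draw[->,thick] (0,0.9) -- node[left] {$f$} (w);
\draw[->,thick] (w) -- node[above left] {$f_a$} (a);
\draw[->,dashed] (a) -- node[pos=0.65,left] {$\xi$} (u);
\draw[->,dashed] (y) -- (v);
\draw[->,thick] (u) .. controls (-1.7,-0.6) and (0,0) .. node[pos=0.6,below] {$g$} (y);
\end{tikzpicture}
\caption{Case (ii) of a split. To reach $y$, we go to $a$ with $f_a$, travel down to $u$, and come back through $w$ with $g$. The dashed arrows are the two new tasks.}
\label{fig:split}
\end{figure}

If $f$ starts at $x$, write $L(f,w)=L(x)+\dist(x,w)$.

\begin{lemma}\label{lem:length}
Suppose that $N<\infty$ splits reduce the task $(f,w,v)$ to tasks of size zero, and let $\xi_1,\ldots,\xi_N$ be the values of $\xi$ in these splits. Then
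\[
L(v)\leq L(f,w)+\sum_{i=1}^N(\xi_i+3).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:triangle}, we have $L(w)\leq L(f,w)$, which settles the case $N=0$. For $N\geq1$, we use induction and consider the first split. Each $f_a$ either equals $f$ or starts at $w$, and in both cases
\[
L(f_a,a)\leq L(f,w)+1.
\]
In case (i), the claim follows from this and the inductive hypothesis for $(f_y,y,v)$. In case (ii), let $S$ and $S'$ be the sums of $\xi_i+3$ over the splits descending from $(f_a,a,u)$ and $(g,y,v)$, respectively. Since $\dist(u,y)=\xi_1+2$, the inductive hypothesis gives
\[
L(u)\leq L(f,w)+1+S\qquad\text{and}\qquad L(v)\leq L(u)+\xi_1+2+S'.
\]
Combining these proves the claim.
\end{proof}

\subsection{Splitting is subcritical}

\begin{lemma}\label{lem:drift}
There are $\theta>1$ and $r\in(0,1)$, depending only on $d$, with the following property. Fix a task $(f,w,v)$ of positive size, regarding the path of $f$ as deterministic, and split it using $\Pi_w$. Then $\E\theta^{\xi-1}\leq r$.
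\end{lemma}

\begin{proof}
Let $\lambda=\mu q_w$, so that $\lambda\geq1$ by Lemma~\ref{lem:bound}. If $f$ is bound for $y$, then $\xi=0$. Suppose that $f$ is bound for another child. Each of the remaining $d-1$ children of $w$, including $y$, then belongs to $A$ independently with probability $1-e^{-\lambda}$. So $y\notin A$ with probability $e^{-\lambda}$, and given this event,
\[
|A|\sim1+\Bin(d-2,\,1-e^{-\lambda}).
\]

For $a\in A$ and $i\geq0$, there are $d^i$ vertices lying $i$ levels below $a$. If $y\notin A$, then by Lemma~\ref{lem:bound} the number of frogs that start at these vertices and are bound for $y$ is Poisson with mean
\[
\mu\cdot d^i\cdot d^{-(i+1)}q_w=\lambda/d.
\]
These counts are independent of each other and of the frogs starting at $w$. In particular, $g$ exists almost surely. For $j\geq1$, we have $\xi\geq j$ exactly when $y\notin A$ and the $j|A|$ counts with $i<j$ all vanish. Letting $M\sim1+\Bin(d-2,\,1-e^{-1})$ and using $\lambda\geq1$, we obtain
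\[
\P[\xi\geq j]=e^{-\lambda}\,\E\bigl[e^{-j\lambda|A|/d}\bigm| y\notin A\bigr]\leq e^{-1}\,\E e^{-jM/d}=:b_j.
\]
The bound $\P[\xi\geq j]\leq b_j$ is trivially true as well when $f$ is bound for $y$.

Summing the geometric series gives
\[
\sum_{j\geq1}b_j=\frac1e\,\E\,\frac1{e^{M/d}-1}\leq\frac de\,\E\,\frac1M.
\]
For $d=2$, the right-hand side is $2/e<1$. For $d\geq3$, we use the identity $\E[1/(1+\Bin(n,p))]=(1-(1-p)^{n+1})/((n+1)p)$ to bound it by
\[
\frac{d}{(d-1)(e-1)}\leq\frac3{2(e-1)}<1.
\]
Since $b_j\leq e^{-j/d}$, we can therefore choose $\theta>1$ so close to $1$ that $\beta:=\sum_{j\geq1}\theta^{j-1}b_j<1$. Then
\[
\E\theta^\xi=1+(\theta-1)\sum_{j\geq1}\theta^{j-1}\P[\xi\geq j]\leq1+(\theta-1)\beta<\theta,
\]
and we take $r=(1+(\theta-1)\beta)/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Start with the single task $(f_0,\rt,v)$, where $f_0$ is the initial frog. As long as some task has positive size, split the one whose base comes first in a fixed enumeration of the vertices. Let $N\leq\infty$ be the number of splits, and let $w_i$ and $\xi_i$ be the base and the value of $\xi$ in the $i$th split. By (c), the total size of the tasks after $n\leq N$ splits is
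\[
Z_n=|v|+\sum_{i=1}^n(\xi_i-1).
\]
If $N<\infty$, then $Z_N=0$, so $\sum_{i\leq N}\xi_i=N-|v|$. As $L(f_0,\rt)=0$, Lemma~\ref{lem:length} gives $L(v)\leq4N$. It remains to bound $\P[N>n]$.

By (b) and induction on the level, each vertex is the base of at most one task during the entire procedure. Thus $w_1,w_2,\ldots$ are distinct. Let $\Ff_n$ be the $\sigma$-algebra generated by the path of $f_0$ and by $\Pi_{w_i}$ for $i\leq\min(n,N)$. By (a), it determines whether $N>n$ and, if so, the next task to be split, including the path of its frog. The base of this task has not been used before, and the collections $\Pi_w$ are independent. So conditionally on $\Ff_n$, the collection at this base has its original law, and Lemma~\ref{lem:drift} yields
\[
\E\bigl[\theta^{Z_{n+1}};\,N>n+1\bigr]\leq\E\bigl[\theta^{Z_n}\theta^{\xi_{n+1}-1};\,N>n\bigr]\leq r\,\E\bigl[\theta^{Z_n};\,N>n\bigr].
\]
Since $Z_n\geq0$, we conclude that $\P[N>n]\leq\E[\theta^{Z_n};\,N>n]\leq\theta^{|v|}r^n$.
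\end{proof}

\section{Proofs of the main results}\label{sec:main}

As in \cite{HJJ}, the ball is obtained from a union bound over one level of the tree.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
If $D_t<k$, then either one of the $d^k$ vertices at level $k$ has $L(v)>4n$, or some vertex with $L(v)\leq4n$ has not been visited by time $t$. By Theorem~\ref{thm:short} and Proposition~\ref{prop:time}, the augmented model satisfies
\[
\P[D_t<k]\leq(d\theta)^kr^n+K^{4n}\rho^{t/2}.
\]
Define $\epsilon,c>0$ by $K^{4\epsilon}=\rho^{-1/4}$ and $(d\theta)^c=r^{-\epsilon/2}$, and take $n=\lceil\epsilon t\rceil$ and $k=\lfloor ct\rfloor+1$. Passing to the original model, we get
\[
\P[D_t\leq ct]\leq e^{d+1}\bigl(d\theta\,r^{\epsilon t/2}+K^4\rho^{t/4}\bigr).
\]
This is at most $e^{-\gamma t}$ for all $t\geq t_0$, for some $\gamma>0$ and $t_0$ depending only on $d$.

To cover $3\leq t<t_0$, decrease $c$ until $ct_0<1$. For these $t$, we then have $\P[D_t\leq ct]\leq\P[D_3=0]$. This probability is less than $1$, because the first vertex visited by the initial frog may hold $d-1$ frogs that step to the root and then to its other $d-1$ children. Decreasing $\gamma$ completes the proof.
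\end{proof}

Once a ball is awake, each of its levels sends a Poisson number of frogs to the root.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We work in the original model. Choose $\delta>0$ no larger than the constant $c$ of Theorem~\ref{thm:ball} and such that $d^\delta\leq1/\rho$. For large $t$, put $s=\lfloor t/2\rfloor$ and $k=\lfloor\delta s\rfloor$. Let $Y$ be the number of frogs starting in levels $1,\ldots,k$ that hit the root. Then $V_t\geq k$ unless one of the following events occurs.
\begin{enumerate}
\item[(1)] $D_s<k$. This has exponentially small probability in $t$ by Theorem~\ref{thm:ball}.
\item[(2)] $Y<k$. Level $j$ contributes mean $\mu d^jd^{-j}=\mu\geq3$ to $Y$, so $Y\sim\Poi(\mu k)$ and
\[
\P[Y<k]\leq e^k\,\E e^{-Y}\leq e^{k-3k(1-1/e)}\leq e^{-k/2}.
\]
\item[(3)] The path of some frog starting in levels $1,\ldots,k$ is at the root after more than $s$ steps. By Lemma~\ref{lem:kernel}, this has probability at most
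\[
\mu\sum_{j=1}^kd^j\sum_{n>s}\rho^nd^{-j/2}\leq\frac{\mu k\,d^{k/2}\rho^s}{1-\rho}\leq\frac{\mu k\,\rho^{s/2}}{1-\rho}.
\]
\end{enumerate}
All three bounds are exponentially small in $t$, and $k\geq\delta t/3$ for large $t$. This proves the theorem with $c=\delta/3$, the remaining values of $t$ being absorbed into $C$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:time}}\label{sec:appendix}

Let $p_n(x,y)$ denote the $n$-step transition probability of simple random walk on $\TT_d$. We need the following standard bound.

\begin{lemma}\label{lem:kernel}
For all $x$, $y$, and $n$, we have $p_n(x,y)\leq\rho^nd^{(|y|-|x|)/2}$.
\end{lemma}

\begin{proof}
Let $h(x)=d^{-|x|/2}$. The average of $h$ over the neighbors of $x$ is $\rho h(x)$ if $x\neq\rt$, and it is $d^{-1/2}\leq\rho h(\rt)$ if $x=\rt$. Iterating gives $p_n(x,y)h(y)\leq\rho^nh(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
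For $x\neq y$, let $\tau(x,y)$ be the least number of steps in which a frog starting at $x$ hits $y$, with $\tau(x,y)=\infty$ if none does. The expected number of frogs starting at $x$ is at most $d+2$, so $\P[\tau(x,y)=j]\leq(d+2)p_j(x,y)$. By Lemma~\ref{lem:kernel},
\[
\E\bigl[\rho^{-\tau(x,y)/2};\,\tau(x,y)<\infty\bigr]\leq\frac{d+2}{1-\sqrt\rho}\,d^{\dist(x,y)/2}\leq K_0^{\dist(x,y)},
\qquad\text{where } K_0=\frac{(d+2)\sqrt d}{1-\sqrt\rho}.
\]

Fix a sequence of distinct vertices $\rt=x_0,x_1,\ldots,x_m$ with $\sum_{i<m}\dist(x_i,x_{i+1})=\ell\geq1$, and put $S=\sum_{i<m}\tau(x_i,x_{i+1})$. The sequence is a relay exactly when $S<\infty$, and in that case $x_m$ is visited by time $S$. The summands of $S$ depend on the frogs at different vertices and so are independent. By Markov's inequality,
\[
\P[t<S<\infty]\leq\rho^{t/2}\,\E\bigl[\rho^{-S/2};\,S<\infty\bigr]\leq K_0^\ell\rho^{t/2}.
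\]

Such a sequence is determined by the $\ell$-step path obtained by joining its vertices with geodesics, together with the set of positions at which $x_1,\ldots,x_m$ occur. Hence there are at most $(2d+2)^\ell$ sequences for a given $\ell$. If $L(v)\leq n$ and $v$ has not been visited by time $t$, then erasing loops from a shortest relay to $v$ produces one of these sequences with $\ell\leq n$ and $t<S<\infty$. The probability that this happens for some $v$ is therefore at most
\[
\sum_{\ell=1}^n\bigl((2d+2)K_0\bigr)^\ell\rho^{t/2}\leq K^n\rho^{t/2},\qquad\text{where } K=(4d+4)K_0.\qedhere
\]
\end{proof}

\end{document}
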